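# The Andreadakis equality for the punctured sphere, from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darné proved that the pure braid group modulo its centre, $P_{n+1}^*\subset\operatorname{Aut}(F_n)$, satisfies the Andreadakis equality. We give a short proof. Each element of this group sends the loops around the punctures to conjugates of themselves, and it equals a product of images of the conjugating words under fixed homomorphisms $F_n\to P_{n+1}^*$. If it lies in the $k$-th Andreadakis subgroup, those words can be chosen in $\Gamma_kF_n$. The theorem follows because homomorphisms preserve the lower central series.

## 1. Introduction

Let $F$ be the free group on $x_1,\dots,x_n$, and put $x_0=x_1\cdots x_n$. Automorphisms act on the right, so $y^{\varphi\psi}=(y^\varphi)^\psi$. We write $[a,b]=aba^{-1}b^{-1}$, and $\Gamma_1H=H$, $\Gamma_{k+1}H=[H,\Gamma_kH]$ for the lower central series of a group $H$. Let $\mathcal A_k$ be the group of automorphisms of $F$ acting trivially on $F/\Gamma_{k+1}F$, and let $IA_n=\mathcal A_1$. Set

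$$G=\{\varphi\in\operatorname{Aut}(F)\ :\ x_j^\varphi\text{ is conjugate to }x_j\text{ for }j=0,1,\dots,n\}\subseteq IA_n .$$

This is the group $P_{n+1}^*=P_{n+1}/Z(P_{n+1})$, acting on the fundamental group of the sphere with $n+1$ punctures. It also equals $\operatorname{Inn}(F)P_n$. These identifications are checked in §4.

**Theorem** (Darné [D2, Thm. 5.6])**.** *For all $n,k\ge1$,*
$$\Gamma_kG=G\cap\Gamma_kIA_n=G\cap\mathcal A_k .$$

The inclusions $\Gamma_kG\subseteq G\cap\Gamma_kIA_n\subseteq G\cap\mathcal A_k$ hold for every subgroup of $IA_n$, because $\Gamma_kIA_n\subseteq\mathcal A_k$ [An, Thm. 1.1]. The content of the theorem is that $G\cap\mathcal A_k\subseteq\Gamma_kG$.

### Previous proofs

Darné's proof combines three results:

1. The Andreadakis equality for $P_n$ [D1, Thm. 6.2], proved by induction using the lower central series of almost-direct products. See [HM, MW] for related results on Milnor and finite type invariants.
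2. The Andreadakis equality for $\operatorname{Inn}(F)$.
3. A criterion for a product of subgroups to inherit the equality [D2, Thm. 4.4]. Its hypothesis is checked among derivations of the free Lie ring, using the Johnson morphism.

The shortest earlier route I know goes through Cohen and Prassidis [CP, Thm. 1.1]. For $n\ge2$, they show that in the graded Lie ring of $P_{n+1}$, the centralizer of the free Lie ideal of the last strand is spanned by the class of the full twist. This implies the theorem, although they do not state that consequence. Their proof starts from the description of this Lie ring by Kohno [K] and Falk–Randell [FR]. It then uses centralizers in free Lie rings, the symmetric group action, a downward induction, and a separate computation in degree one.

### What is new

The contribution here is the proof. Both earlier routes first determine how the lower central series of the pure braid group decomposes. We replace that step, and all the Lie theory, by the exact identity (3) below, which involves no filtration. The case of $P_n$ becomes a consequence instead of an input. The same identity also gives the analogue for dimension subgroups over any commutative ring, including the mod $p$ Zassenhaus filtration (§5).

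The ingredients have precedents. Lemma 2 is standard (compare [D1, Lem. 6.3]), and we reprove it. Testing against $x_0$ and the generators occurs in Lie form in [CP] and [D2]. Lemma 1 makes explicit the classical relation between the combed form of a braid and its conjugating words, both of which go back to Artin [Ar].

## 2. Classical facts used

We use two textbook theorems. The earlier routes also rely on versions of them, and neither says anything about the lower central series of a braid group.

**Artin's description of pure braids** ([Ar]; [B, Ch. 1]). The pure braid group $P_n$ is the group of automorphisms of $F$ that fix $x_0$ and send each $x_j$ to a conjugate. It has generators $A_{rs}$, for $1\le r<s\le n$, acting by

$$
x_j^{A_{rs}}=a\,x_j\,a^{-1},\qquad
a=\begin{cases}
1& j<r\ \text{ or }\ j>s,\\
x_rx_s& j=r,\\
[x_r,x_s]& r<j<s,\\
x_r& j=s.
\end{cases}\tag{1}
$$

Every pure braid can be *combed*: it is a product $u_2u_3\cdots u_n$ with $u_s\in U_s:=\langle A_{1s},\dots,A_{s-1,s}\rangle$.

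**Magnus's theorem** ([M2]; [MKS, Ch. 5]). Let $M$ be the homomorphism from $F$ to the units of $\mathbb Z\langle\langle X_1,\dots,X_n\rangle\rangle$ given by $x_i\mapsto1+X_i$. Then $w\in\Gamma_kF$ if and only if $M(w)-1$ has no terms of degree less than $k$.

## 3. The proof

Define homomorphisms $h_2,\dots,h_n:F\to P_n\subseteq G$ and $c:F\to\operatorname{Inn}(F)\subseteq G$ by

$$
h_j(x_i)=\begin{cases}A_{ij}&1\le i<j,\\ 1& j\le i\le n,\end{cases}
\qquad\qquad y^{c(w)}=w^{-1}yw .
$$

**Lemma 1.** *Let $\beta\in P_n$, and let $w_j\in F$ be any elements with $x_j^\beta=w_jx_jw_j^{-1}$. Then*
$$\beta=h_2(w_2)\,h_3(w_3)\cdots h_n(w_n).$$

*Proof.* Comb $\beta=u_2\cdots u_n$ and fix $j\in\{2,\dots,n\}$. We show that $h_j(w_j)=u_j$.

The centralizer of $x_j$ in $F$ is $\langle x_j\rangle$, which $h_j$ kills. So
$$\ell(wx_jw^{-1})=h_j(w)$$
is a well-defined function on the conjugacy class of $x_j$.

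Let $s\ge j$. By (1), $A_{rs}$ becomes the identity when $x_s$ is killed. Since $h_j$ kills $x_s$, we have $h_j(w^{A_{rs}})=h_j(w)$ for all $w\in F$. Thus for $y=wx_jw^{-1}$, with $a$ as in (1),
$$\ell(y^{A_{rs}})=h_j(w^{A_{rs}}\,a)=\ell(y)\,h_j(a).$$
If $s=j$, then $a=x_r$, so $h_j(a)=A_{rs}$. If $s>j$, then $a$ is $1$, $x_jx_s$ or $[x_r,x_s]$, so $h_j(a)=1$. These formulas hold for all conjugates $y$ of $x_j$, so they extend to inverses and products:

$$
\ell(y^u)=\ell(y)\,u\quad(u\in U_j),\qquad\qquad \ell(y^u)=\ell(y)\quad(u\in U_s,\ s>j).\tag{2}
$$

Finally, $u_2,\dots,u_{j-1}$ fix $x_j$ by (1). Hence (2) gives
$$h_j(w_j)=\ell(x_j^\beta)=\ell(x_j^{u_j\cdots u_n})=\ell(x_j)\,u_j=u_j.\qquad\blacksquare$$

For example, taking every $w_j$ equal to $x_0$ gives the familiar expression $A_{12}(A_{13}A_{23})\cdots(A_{1n}\cdots A_{n-1,n})$ for the full twist.

**Lemma 2.** *Let $x$ belong to a basis of $F$, and let $y$ be a conjugate of $x$ with $y\equiv x\pmod{\Gamma_{k+1}F}$. Then $y=wxw^{-1}$ for some $w\in\Gamma_kF$.*

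*Proof.* Use the Magnus expansion for a basis containing $x$, and write $M(x)=1+X$. Write $y=wxw^{-1}$. After multiplying $w$ on the right by a power of $x$, we may assume that $x$ has exponent sum $0$ in $w$. Setting all variables other than $X$ to zero then sends $M(w)$ to $1$. So no power $X^d$ with $d\ge1$ occurs in $M(w)$.

Suppose $w\notin\Gamma_kF$. Then $M(w)$ has a nonzero homogeneous part $W$ of some degree $d$ with $1\le d<k$. Since $wx\equiv xw\pmod{\Gamma_{k+1}F}$, the series
$$M(wx)-M(xw)=M(w)X-XM(w)$$
vanishes in degrees at most $k$. In degree $d+1$ this gives $WX=XW$, and hence $WX^d=X^dW$. Comparing the first $d$ letters of the monomials on the two sides shows that $W$ is a multiple of $X^d$. This contradicts the first paragraph. $\blacksquare$

**Proof of the Theorem.** Let $\varphi\in G$, and choose any $w_0,\dots,w_n\in F$ with $x_j^\varphi=w_jx_jw_j^{-1}$. The automorphism $\varphi\,c(w_0)$ sends $x_j$ to $(w_0^{-1}w_j)\,x_j\,(w_0^{-1}w_j)^{-1}$. In particular it fixes $x_0$, so it lies in $P_n$. By Lemma 1,

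$$
\boxed{\ \varphi=h_2(w_0^{-1}w_2)\;h_3(w_0^{-1}w_3)\cdots h_n(w_0^{-1}w_n)\;c(w_0^{-1}).\ }\tag{3}
$$

Now suppose $\varphi\in G\cap\mathcal A_k$. Each of $x_0,\dots,x_n$ belongs to a basis of $F$; for $x_0$, take $(x_0,x_2,\dots,x_n)$. By Lemma 2 we may therefore choose every $w_j$ in $\Gamma_kF$. Each factor in (3) is then the image of an element of $\Gamma_kF$ under a homomorphism $F\to G$. Hence $\varphi\in\Gamma_kG$. $\blacksquare$

## 4. The group $G$ is $P_{n+1}^*$

We check that $G$ is the subgroup considered in [D2]. It contains $P_n$ and $\operatorname{Inn}(F)$, so (3) gives $G=P_n\operatorname{Inn}(F)=\operatorname{Inn}(F)P_n$.

The group $P_{n+1}$ acts on the fundamental group of the $(n+1)$-punctured sphere,
$$\langle x_1,\dots,x_{n+1}\mid x_1\cdots x_{n+1}\rangle=F,$$
in which $x_{n+1}=x_0^{-1}$. The kernel of this action is the centre [M1], so its image is the subgroup $P_{n+1}^*$ of $\operatorname{Aut}(F)$. This fact serves only to name the image.

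The image lies in $G$, because pure braids preserve the conjugacy classes of $x_1,\dots,x_{n+1}$. It contains $P_n$, because an element of $P_n$ extends to one of $P_{n+1}$ fixing $x_{n+1}$.

To see that it contains $\operatorname{Inn}(F)$, we use the braids from [D2, App. B]. For $1\le j\le n$, put $p=x_1\cdots x_j$ and $q=x_{j+1}\cdots x_{n+1}$ in the free group of rank $n+1$. Consider
$$x_i\mapsto p^{-1}x_ip\quad(i\le j),\qquad x_i\mapsto qx_iq^{-1}\quad(i>j).$$
This is an automorphism, being inner on each of two complementary free factors. It fixes $pq$, so it lies in $P_{n+1}$. On $F$, where $q=p^{-1}$, it induces $c(p)$. The elements $x_1\cdots x_j$ generate $F$, so the image contains $\operatorname{Inn}(F)$. Thus $P_{n+1}^*=G$.

## 5. Two by-products

**Corollary 1** ([D1, Thm. 6.2])**.** $P_n\cap\mathcal A_k=\Gamma_kP_n$.

*Proof.* For $\varphi\in P_n\cap\mathcal A_k$, take $w_0=1$ in the proof of the Theorem. The homomorphisms $h_j$ take values in $P_n$, so $\varphi\in\Gamma_kP_n$. The other inclusion holds for every subgroup of $IA_n$. $\blacksquare$

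Let $R$ be a nonzero commutative ring. For a group $H$, let $I_H$ be the augmentation ideal of $R[H]$, and let $D_kH=\{g\in H:g-1\in I_H^k\}$. For $R=\mathbb F_p$ this is the Zassenhaus filtration.

**Corollary 2.** *An element $\varphi\in G$ acts trivially on $F/D_{k+1}F$ if and only if $\varphi\in D_kG$.*

*Proof.* The map $x_i\mapsto1+X_i$ induces an isomorphism
$$R[F]/I_F^k\cong R\langle X_1,\dots,X_n\rangle/(X_1,\dots,X_n)^k,$$
with inverse $X_i\mapsto x_i-1$. So Magnus's criterion, with coefficients in $R$, characterizes $D_kF$. Lemma 2 and its proof therefore hold with $D$ in place of $\Gamma$. Homomorphisms preserve $D_k$, so (3) gives the "only if" direction.

Conversely, $G$ acts trivially on $I_F/I_F^2\cong R\otimes F^{ab}$, and hence on every $I_F^m/I_F^{m+1}$. So elements of $I_G^k$, acting on $R[F]$, map $I_F$ into $I_F^{k+1}$. If $\varphi\in D_kG$ and $y\in F$, applying $\varphi-1$ to $y-1$ gives $y^\varphi-y\in I_F^{k+1}$. This says that $y^\varphi y^{-1}\in D_{k+1}F$. $\blacksquare$
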